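# Universal Sampling at the Entropy Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A discrete memoryless multiple source of unknown distribution is passed through a narrow low-pass filter and sampled uniformly at a vanishing rate. The samples are rounded, or corrupted by Gaussian noise, so that they can hold $s$ nats per source symbol. We prove that this fixed sampler has a sharp threshold at the entropy $H$ per symbol. If $H<s$ and the distribution has full support, a decoder that does not know the distribution recovers all but a vanishing fraction of the symbols. The universal sampling rate distortion function of any compact family of such sources is then the same as if no sampling had taken place. If $H>s$, the samples reveal asymptotically nothing about a typical symbol. In all cases they retain exactly $\min\{s,H\}$ nats per symbol. The proof extends Hochman's entropy growth method for self-similar measures to a filter with an infinite-dimensional state.

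## I. Introduction

Consider $m$ correlated discrete sources whose joint probability mass function (pmf) is unknown. A sampler takes far fewer measurements than there are source symbols. An encoder compresses the measurements, and a decoder must reproduce the sources within a given distortion. How much does the sampling step cost? In particular, can one fixed sampler, designed with no knowledge of the sources, preserve everything that the best source code could use?

Boda and Narayan introduced the sampling rate distortion function [1], and its universal version for a finite family of pmfs [2]; see [3] for Gaussian sources. Their samplers select a subset of the $m$ sources at each time. A selection made without looking at the sources incurs two penalties. The unsampled symbols can only be estimated, and pmfs with the same observable marginals cannot be told apart. A source-dependent selection removes the second penalty, but needs access to all the symbols.

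A different tradition places a linear filter before the sampler. For Gaussian signals, the resulting tradeoff among sampling rate, bit rate and distortion is known [4]. Exchanges between sampling density and precision are studied in [5], [6]. For discrete sources, a vanishing rate of noiseless linear measurements suffices [7], so the real question is how much precision they need. With random Gaussian matrices, the mutual information is known [8], all-or-nothing thresholds occur [9], and universal recovery is possible [10]. Wu and Verdú single out the design of deterministic matrices that attain optimal thresholds as an open challenge [11]. The partial Hadamard matrices of [12] are deterministic, but their rows depend on the pmf, and the guarantee is for exact measurements.

Much less is known about the classical sampler, a low-pass filter followed by uniform sampling. Recovery from its output is a super-resolution problem. It has been studied mainly under sparsity constraints [13], and for binary signals with a first-order autoregressive filter [14]. The information in the samples is that of an intersymbol interference channel with discrete inputs, for which one generally has only bounds [15]. At a fixed signal-to-noise ratio, binary inputs approach Gaussian capacity as the signaling rate grows [16], but in that limit the information per symbol vanishes. To our knowledge, no sharp recovery threshold has been established for low-pass sampling of a discrete source.

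Our contributions are as follows. We show that low-pass sampling with uniform scalar quantization is a universal source code at the entropy rate, also in the presence of decoder side information. Above the threshold, both penalties in [2] disappear, even for infinite families of pmfs. Below it, no code improves on a constant guess. We also find the exact information rate of the samples on both sides of the threshold. Our sampler includes a filter, so it lies outside the class considered in [2].

The proof builds on Hochman's work on self-similar measures [17]. From it we take the strategy of combining a separation estimate, the entropy inequality of Kaimanovich and Vershik [18], and the central limit theorem. Gaussian smoothing and conditional variances are used in that subject in [19], [20]. Our separation estimate adapts an argument of Borwein, Erdélyi and Kós [21], and the minimum entropy decoder is Csiszár's [22]. The main new step handles the infinite-dimensional state of the filter, using the invariant subspaces of the Volterra operator.

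Section II describes the model, and Section III states the results with examples. Section IV contains the achievability and converse proofs. Two analytic lemmas are proved in the appendices.

## II. Preliminaries

Logarithms are natural. We write $I(\cdot\wedge\cdot)$ for mutual information, $h$ for differential entropy, $h_2$ for binary entropy, $|\cdot|$ for the Euclidean norm, and $\preceq$ for the positive semidefinite order. For a sequence $x$, let $x^n=(x_0,\dots,x_{n-1})$. The letter $Z$ denotes a sequence of independent standard Gaussian random variables (rvs), independent of the sources.

Let $\mathcal M=\{1,\dots,m\}$, and let $\mathcal X\subset\mathbb R$ and $\mathcal S$ be finite sets. The pairs $(X_{\mathcal Mt},S_t)$, $t\ge1$, are i.i.d. with pmf $P$ on $\mathcal X^m\times\mathcal S$. Here $\{X_{\mathcal Mt}\}$ is a discrete memoryless multiple source (DMMS), and $\{S_t\}$ is side information, which may be constant. Put
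$$H_P=\tfrac1m H(X_{\mathcal M1}\mid S_1).$$
We scan the DMMS into one real sequence $X_0,X_1,\dots$, so that $X_{\mathcal Mt}=(X_{m(t-1)},\dots,X_{mt-1})$. Lengths $n,N,\ell$ of source blocks are multiples of $m$ unless stated otherwise. We write $S^n$ for the side information that accompanies $X^n$.

**Definition 1.** Fix an even continuous function $w\ge0$ on $[-\frac12,\frac12]$ with integral 1. Let $k=k_n$ be odd and $b=b_n>0$, and suppose that, for some $\delta>0$,
$$k\ge n^{1/2+\delta},\qquad k/n\to0,\qquad kb/n\to s\in(0,\infty).\tag{1}$$
For $x\in\mathbb R^n$, let $\hat x(\nu)=\frac1n\sum_jx_je^{-2\pi i\nu j/n}$ and
$$(\Phi x)_l=\sum_{|\nu|<k/2}e^{b\,w(\nu/k)}\,\hat x(\nu)\,e^{2\pi i\nu l/k},\qquad l=0,\dots,k-1.$$
A *low-pass sampler of capacity $s$* has output
$$Y=\lfloor\Phi X^n\rfloor\quad\text{(quantized)}\qquad\text{or}\qquad Y=\Phi X^n+Z^k\quad\text{(noisy)}.$$
All our results hold for both versions.

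*Remark*: With $w\equiv1$, the sampler takes $k$ equally spaced samples after an ideal low-pass filter, and rounds each with step $e^{-b}$. The choice $w(u)=\frac32(1-4u^2)$ gives a band-limited Gaussian blur. In general, Parseval's identity gives
$$\frac1k|\Phi x|^2=\sum_{|\nu|<k/2}e^{2bw(\nu/k)}|\hat x(\nu)|^2,\qquad \frac1n|x|^2=\sum_{\nu\bmod n}|\hat x(\nu)|^2.\tag{2}$$

For lossy compression we omit side information and use the peak distortion criterion of [2]. Let $\mathcal P$ be a family of pmfs on $\mathcal X^m$. Let $\mathcal R$ be a finite reproduction alphabet and $d:\mathcal X^m\times\mathcal R\to[0,\infty)$ a distortion measure.

**Definition 2.** A code consists of an encoder $f$ that maps $Y$ into a set of size $\|f\|$, and a decoder that maps this set into $\mathcal R^{n/m}$. Its rate is $\frac mn\log\|f\|$. A rate $R$ is *achievable at level $\Delta$* if, for every $\eta>0$ and all large $n$, some code has rate at most $R+\eta$ and expected time-averaged distortion at most $\Delta+\eta$ under every $P\in\mathcal P$. The infimum $R_s(\Delta)$ of achievable rates is the *universal sampling rate distortion function* (USRDf).

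Let $R_P(\Delta)$ be Shannon's rate distortion function of the unsampled DMMS, and put
$$\Delta_{\min}(P)=\mathbb E\min_r d(X_{\mathcal M1},r),\qquad \Delta_{\max}(P)=\min_r\mathbb E\,d(X_{\mathcal M1},r).$$

## III. Main Results

Fix a low-pass sampler of capacity $s$. Our first result is the recovery threshold.

**Theorem 1.**

(i) *There are maps $g_n$ into $\mathcal X^n$, depending only on $m$, the alphabets and the sampler, with the following property. For every $P$ of full support with $H_P<s$, the expected fraction of positions at which $g_n(Y,S^n)$ differs from $X^n$ tends to zero. The convergence is uniform on compact sets of such pmfs.*

(ii) *For every $P$ with $H_P>s$,*
$$\frac mn\sum_{t=1}^{n/m}I(X_{\mathcal Mt}\wedge Y\mid S^n)\to0 .$$

**Theorem 2.** *Let $\mathcal P$ be a compact family of pmfs of full support.*

(i) *If $H_P<s$ for all $P\in\mathcal P$, then*
$$R_s(\Delta)=\sup_{P\in\mathcal P}R_P(\Delta),\qquad \Delta\ge\max_{P\in\mathcal P}\Delta_{\min}(P).$$

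(ii) *If $H_P>s$ for some $P\in\mathcal P$, then no rate is achievable at any level $\Delta<\Delta_{\max}(P)$.*

The next result gives the information in the samples, and allows sources with memory. A *B-process* is a stationary coding of an i.i.d. process. Examples are mixing finite-state Markov chains and functions of them [23].

**Theorem 3.** *For every $P$,*
$$\frac1nI(X^n\wedge Y\mid S^n)\to\min\{s,H_P\}.$$
*If instead $\{X_j\}$ is an $\mathcal X$-valued B-process of entropy rate $\bar H$, then $\frac1nI(X^n\wedge Y)\to\min\{s,\bar H\}$.*

*Remarks*: (i) No sampler whose output holds $ns+o(n)$ nats can recover a source with $H_P>s$. The threshold in Theorem 1 is therefore optimal, even among nonlinear samplers designed for a known pmf.

(ii) With side information, Theorem 1 gives a universal Slepian–Wolf code under the symbol error criterion.

(iii) Full support cannot simply be dropped in Theorem 1(i). For $m\ge2$, adding a fixed vector with zero sum to every $X_{\mathcal Mt}$ leaves $\Phi X^n$ unchanged.

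**Example 1.** Let $m=2$. The first source is a uniform bit, and the second is its image under a binary symmetric channel with unknown crossover probability $q\in[q_0,q_1]\subset(0,\frac12)$. Take the distortion to be the indicator of an error in the pair. Sampling one fixed source cannot attain distortion below $q_1$ at any rate; compare [2, Example 2]. A low-pass sampler with $2s>\log2+h_2(q_1)$ attains distortion zero at rate $\log2+h_2(q_1)$.

**Example 2.** Let $m=1$, let the source be Bernoulli$(p)$, and take $w\equiv1$ and $k\sim n^{2/3}$. The threshold precision is $h_2(p)\,n^{1/3}$ nats per sample. For comparison, consider the linear sampler that reads each group of $n/k$ bits as a binary fraction and truncates it. That sampler needs $s\ge\log2$ for every $p\in(0,1)$.

**Example 3.** Let the $X_j$ be independent uniform signs, and take the noisy sampler with $w\equiv1$. This is faster-than-Nyquist signaling over an ideal low-pass channel. By Theorem 3, binary inputs attain the Gaussian capacity $(1+o(1))kb$ for every $s\le\log2$, that is, all the way up to one bit per symbol.

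The theorems rest on a result about one causal filter, which arises as the local limit of all low-pass samplers. For $s\ge0$, let
$$a_s(z)=\exp\Big(s\,\frac{1+z}{1-z}\Big),\qquad|z|<1 .$$
Let $A_s$ be the lower triangular Toeplitz matrix formed from the Taylor coefficients of $a_s$. Its size will be clear from the context. Fix $\epsilon>0$ and put
$$U^\ell=\epsilon A_sX^\ell+Z^\ell,\qquad J_\ell(s)=I(X^\ell\wedge U^\ell\mid S^\ell)=h(U^\ell\mid S^\ell)-h(Z^\ell).$$

**Proposition 4.** *The limit $J(s)=\lim_\ell J_\ell(s)/\ell$ exists, and*
$$J(s)=\min\{H_P,\ J(0)+s\}\ \ge\ \min\{H_P,s\}.$$

## IV. Proofs

### A. Achievability proofs

We first prove Proposition 4, and then transfer it to the sampler.

The idea is as follows. Suppose that $J(s)<H_P$. Uncertainty about a block of inputs then persists in the filter after the block ends. It would be resolved if the input were switched off, but the response to later inputs masks it. Adding independent copies produces a masked Gaussian signal (Lemma 8). Adding delayed copies of that signal produces a masked signal of a canonical form (Lemma 9). This forces $J$ to have slope one to the left of $s$.

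**The state of the filter.** Write $a_i$ and $\theta_i$ for the Taylor coefficients of $a_s$ and $1/a_s$, both taken to be zero for $i<0$. The function $1/a_s$ is inner, so convolution with $\theta$ is an isometry of $\ell^2(\mathbb Z)$. Define the space of *free responses*
$$\mathcal E_s=\Big\{f\in\mathbb R^{\mathbb Z}:\ \|f\|^2:=\sum_{j<0}f_j^2<\infty,\quad\sum_{i\ge0}\theta_if_{j-i}=0\ \text{ for all } j\in\mathbb Z\Big\}.$$
It is invariant under the delay $(Df)_j=f_{j-1}$ and under $D^{-1}$. Let $\rho f=f^\ell$, and let $\Gamma_s=A_sA_s^T-\mathrm{Id}$, of size $\ell\times\ell$. The next two lemmas are proved in the appendices.

**Lemma 5.** *The following hold, with $\ell$ any positive integer.*

(a) $A_sA_t=A_{s+t}$, $\ \det A_s=e^{s\ell}$, $\ \Gamma_s\succeq0$, *and* $\operatorname{tr}\Gamma_s(\mathrm{Id}+\Gamma_s)^{-1}=o(\ell)$.

(b) *$\mathcal E_s$ is a Hilbert space containing $\mathcal E_t$ for $t\le s$. The map $\rho:\mathcal E_s\to\mathbb R^\ell$ is bounded, with $\rho\rho^*=\Gamma_s$. The sequence $c_j=a_j-\theta_{-j}$ belongs to $\mathcal E_s$.*

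(c) *Let $s>0$, and let $\mathcal K\subset\mathcal E_s\setminus\{0\}$ be weakly compact. There is $t\in(0,s]$ with the following property. Given $e\in\mathcal E_t$ and $\eta>0$, there is an integer $R$ such that every $f\in\mathcal K$ satisfies*
$$\Big\|e-\sum_{i=0}^Rp_iD^{mi}f\Big\|<\eta\qquad\text{for some }p_0,\dots,p_R\in[-R,R].$$

**Lemma 6.** *Let $s>0$. There is an integer $K$ such that, for all large $N$ and all distinct $x,x'\in\mathcal X^N$, some Taylor coefficient of $a_s(z)\sum_{j<N}(x_j-x'_j)z^j$ with index in $[N,(K+1)N)$ has modulus at least $e^{\sqrt N}$.*

We suppress $s$ in $J_\ell$ and $J$ when it is fixed. Let $(\bar X^N,\bar S^N,\bar Z^N,\bar U^N)$ be an independent copy of $(X^N,S^N,Z^N,U^N)$, and put
$$W=(\bar U^N,\bar S^N),\qquad V_j=\epsilon\sum_{i=0}^{N-1}c_{N+j-i}\,\bar X_i,\quad j\in\mathbb Z.$$
Then $V\in\mathcal E_s$. Since $c_j=a_j$ for $j\ge1$, the vector $V^n+U^n$ is the output that follows $\bar U^N$ when the input $\bar X^N$ is followed by $X^n$. The chain rule gives
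$$I(V\wedge V^n+U^n\mid W,S^n)=J_{N+n}-J_N-J_n .\tag{3}$$
Thus $J_\ell$ is superadditive. The limit $J\le H_P$ exists, and $\delta_\ell:=J-J_\ell/\ell$ is nonnegative and tends to zero.

**Two information inequalities.** Let the pairs $(T_1,W_1)$, $(T_2,W_2)$ and $(U^n,S^n)$ be independent, with $T_1,T_2\in\mathbb R^n$. Then
$$I(T_1,T_2\wedge T_1+T_2+U^n\mid W_1,W_2,S^n)\le\sum_{i=1}^2 I(T_i\wedge T_i+U^n\mid W_i,S^n).\tag{4}$$
This follows from the chain rule, because conditioning on the independent rv $T_2$ can only increase the information about $T_1$.

For a Gaussian vector $G\sim\mathcal N(0,\Sigma)$ in $\mathbb R^\ell$, independent of everything else, define
$$\lambda(\Sigma)=\tfrac12\log\det(\mathrm{Id}+\Sigma),\qquad\mu(\Sigma)=I(G\wedge G+U^\ell\mid S^\ell).$$
The function $\mu$ is nondecreasing, and it is subadditive by (4). Revealing $X^\ell$ shows that $\mu\le\lambda\le\frac12\operatorname{tr}$. Hence $|\mu(\Sigma)-\mu(\Sigma')|\le\frac\ell2\|\Sigma-\Sigma'\|$, so $\mu$ is continuous.

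Fix $\ell$, and an offset divisible by $m$. A *window* is an interval $[j,j+\ell)\subset[0,n)$ with $j$ congruent to the offset modulo $\ell$. We index it by $j$, and write $x_{\langle j\rangle}$ for the restriction of $x$ to it. The offset is zero unless specified.

**Lemma 7.** *Let $T\in\mathbb R^n$ have finite second moments, and let $(T,W_0)$ be independent of $(X^n,S^n,Z^n)$. For each window $j$, let $\mathcal F_j$ be a $\sigma$-field such that*

- *$W_0$ and $(T+Z)^j$ are $\mathcal F_j$-measurable;*
- *$(T,\mathcal F_j)$ is independent of $(X^n,S^n,Z_j,\dots,Z_{n-1})$.*

*Let $(U',S')$ be an independent copy of $(U^\ell,S^\ell)$. Then*
$$\sum_jI(T_{\langle j\rangle}\wedge T_{\langle j\rangle}+U'\mid\mathcal F_j,S')\le I(T\wedge T+U^n\mid W_0,S^n)+n\delta_\ell+2\ell J .$$

*Proof*: We have
$$I(T\wedge T+U^n\mid W_0,S^n)+J_n=h(T+U^n\mid W_0,S^n)-h(Z^n).$$
Expand the right side by the chain rule over the windows and the two leftover end intervals. The end intervals contribute nonnegative terms. In the term for window $j$, condition also on $\mathcal F_j$ and $X^j$, which together determine $(T+U)^j$. After subtracting the response to $X^j$, this term is seen to be at least
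$$J_\ell+I(T_{\langle j\rangle}\wedge T_{\langle j\rangle}+U'\mid\mathcal F_j,S').$$
There are at least $n/\ell-2$ windows, and $J_n\le nJ$. ∎

**Lemma 8.** *Suppose that $s>0$ and $J(s)<H_P$. There are $c_0>0$ and $\ell\times\ell$ matrices $0\preceq\Sigma_\ell\preceq\Gamma_s$ such that $\lambda(\Sigma_\ell)\ge c_0\ell$ and $\mu(\Sigma_\ell)=o(\ell)$.*

*Proof*: Take $K$ from Lemma 6, and put $c_0=(H_P-J)/(2K)$. Fix $\ell$, and an integer $M$ to be chosen below as a function of $\ell$. Let $N\to\infty$ through multiples of $\ell$, with $n=KN$.

Let $(V^{(i)},W^{(i)})$, $i\le M$, be independent copies of $(V,W)$. Write $Z=M^{-1/2}\sum_iZ^{(i)}$, where the $Z^{(i)}$ are independent standard Gaussian sequences. Let $\mathcal F_j^{(i)}$ be generated by $W^{(i)}$ and $(\sqrt M\,V^{(i)}+Z^{(i)})^j$, and let $\mathcal F_j$ be generated by all the $\mathcal F_j^{(i)}$. For a given window $j$, define
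$$\zeta_i=\sqrt M\,\Big(V^{(i)}_{\langle j\rangle}-\mathbb E\big[V^{(i)}_{\langle j\rangle}\mid\mathcal F^{(i)}_j\big]\Big),\qquad\Pi_j=\mathbb E\,\zeta_1\zeta_1^T .$$
In steps (i) and (ii) we work with one copy and drop its index.

(i) *The prediction errors are bounded.* For $j<0$,
$$V_j=(\bar U_{N+j}-\bar Z_{N+j})\,\mathbb 1(j\ge-N)-\epsilon\sum_{i=0}^{N-1}\theta_{i-N-j}\bar X_i .$$
Convolution with $\theta$ is an isometry, and the blocks of $\bar X^N$ are bounded and independent. So, for any square-summable $u$, the sum $\sum_{j<0}u_jV_j$ differs from a function of $W$ by a rv of $L^4$ norm at most $C|u|$. Here $C$ does not depend on $N$.

Let $v\in\mathbb R^\ell$ and $u=\rho^*v$. Applying Lemma 5(b) to $D^{-j}V$ gives
$$\langle v,V_{\langle j\rangle}\rangle=\sum_{i<0}u_iV_{j+i},\qquad\sum_{i<0}u_i^2=v^T\Gamma_sv .$$
Estimate the terms with $j+i\ge0$ from the noisy observations, and the others from $W$. This gives an estimate of $\sqrt M\langle v,V_{\langle j\rangle}\rangle$ whose error has two parts. One is centered Gaussian with variance at most $v^T\Gamma_sv$. The other has $L^4$ norm at most $C\sqrt M(\sum_{i<-j}u_i^2)^{1/2}$.

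The conditional mean has no larger $L^2$ error, and at most twice the $L^4$ error. Call a window *late* if $j\ge\sqrt N$. For large $N$, uniformly over late windows,
$$\Pi_j\preceq\Gamma_s+o(1)\,\mathrm{Id},\qquad\mathbb E|\zeta_1|^4\le C_\ell,\tag{5}$$
where $C_\ell$ does not depend on $M$. In the other windows, $\Pi_j$ is bounded uniformly in $N$.

(ii) *Many prediction errors are large.* We have
$$H(\bar X^N\mid W)=NH_P-J_N\ge N(H_P-J)=2c_0n.$$
By Lemma 6, distinct values of $\bar X^N$ give vectors $V^n$ at distance at least $\epsilon e^{\sqrt N}$. So $\bar X^N$ can be decoded from $(\sqrt M\,V+Z)^n$ with error probability at most $|\mathcal X|^N\exp(-\epsilon^2e^{2\sqrt N}/8)\to0$. Fano's inequality, the chain rule and the Gaussian maximum entropy bound give
$$2c_0n-o(n)\le h\big((\sqrt M\,V+Z)^n\mid W\big)-h(Z^n)\le\sum_j\lambda(\Pi_j).$$
The windows that are not late contribute $O(\sqrt N)$. For late windows, (5) gives $\lambda(\Pi_j)\le\lambda(\Gamma_s)+o(1)=s\ell+o(1)$. Hence
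$$\lambda(\Pi_j)\ge c_0\ell\quad\text{for a fraction at least }c_0/s-o(1)\text{ of the late windows.}\tag{6}$$

(iii) *The sum is nearly Gaussian.* Let $T=\sum_i(V^{(i)})^n$. Given $\mathcal F_j$, the vector $T_{\langle j\rangle}$ is a constant plus $\bar\zeta=M^{-1/2}\sum_i\zeta_i$. We claim that $M$ can be chosen, depending only on $\ell$ and $C_\ell$, so that
$$I(\bar\zeta\wedge\bar\zeta+U'\mid\mathcal F_j,S')\ge\mu(\Pi_j)-1\tag{7}$$
whenever the pairs $(\zeta_i,\mathcal F_j^{(i)})$ are i.i.d., conditionally centered, and satisfy $\mathbb E|\zeta_1|^4\le C_\ell$.

Otherwise there are counterexamples with $M\to\infty$ and $\Pi_j\to\Pi$. The conditional covariance of $\bar\zeta$ is an average of $M$ i.i.d. matrices with bounded second moments, so it tends to $\Pi$ in probability. The Lyapunov sum $M^{-2}\sum_i\mathbb E[|\zeta_i|^4\mid\mathcal F_j]$ has mean at most $C_\ell/M$. By the central limit theorem, the conditional law of $\bar\zeta$ tends weakly, in probability, to $\mathcal N(0,\Pi)$.

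Mutual information is nonnegative and weakly lower semicontinuous. By Fatou's lemma, the left side of (7) has limit inferior at least $\mu(\Pi)$. This contradicts the continuity of $\mu$, and proves the claim.

(iv) *Conclusion.* Let $W_0=(W^{(1)},\dots,W^{(M)})$. By (3) and (4),
$$I(T\wedge T+U^n\mid W_0,S^n)\le M(J_{N+n}-J_N-J_n)=o(n).$$
The $\sigma$-fields $\mathcal F_j$ satisfy the hypotheses of Lemma 7. That lemma and (7) show that the average of $\mu(\Pi_j)$ over late windows is at most $\ell\delta_\ell+1+o(1)$. By (6), some late window satisfies
$$\lambda(\Pi_j)\ge c_0\ell,\qquad\mu(\Pi_j)\le\frac s{c_0}(\ell\delta_\ell+1)+o(1).$$
Let $\Sigma_\ell$ be a limit point of these matrices as $N\to\infty$. By (5), $\Sigma_\ell\preceq\Gamma_s$. ∎

**Lemma 9.** *Under the hypotheses of Lemma 8, there is $t\in(0,s]$ such that the $\ell\times\ell$ matrices $\Gamma_t$ satisfy $\mu(\Gamma_t)=o(\ell)$.*

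*Proof*: Take the $n\times n$ matrix $\Sigma_n$ from Lemma 8. Since $\Sigma_n\preceq\Gamma_s$, there is a linear contraction $B:\mathbb R^n\to\mathcal E_s$ with $(Bu)^n=\Sigma_n^{1/2}u$. Explicitly, $B=\rho^*\Gamma_s^{\dagger}\Sigma_n^{1/2}$, where $\rho$ and $\Gamma_s$ have size $n$ and $\dagger$ denotes the pseudoinverse. Let $G=B\xi$ with $\xi$ standard Gaussian, so that $G^n$ has covariance $\Sigma_n$.

(i) *Good positions.* Fix $\tau\in(0,1]$. The derivative of $\lambda(\tau^2\Sigma_n)$ with respect to $\log\tau$ is at most $\operatorname{tr}\Gamma_s(\mathrm{Id}+\Gamma_s)^{-1}=o(n)$. So $\lambda(\tau^2\Sigma_n)\ge c_0n-o(n)$.

By the chain rule, $\lambda(\tau^2\Sigma_n)=\sum_{j<n}\frac12\log(1+\sigma_j^2)$, where
$$\sigma_j^2=\operatorname{Var}\big(\tau G_j\mid(\tau G+Z)^j\big)=\max\Big\{(Bu)_j^2:\ \tau^{-2}|u|^2+\sum_{0\le i<j}(Bu)_i^2\le1\Big\}.$$
Since $B$ is a contraction, every feasible $u$ has $\|D^{-j}Bu\|\le1$. Lemma 5(b) with $\ell=1$ then gives $\sigma_j^2\le e^{2s}-1$, so each term of the sum is at most $s$. For large $n$, it follows that $\sigma_j^2\ge c_0$ for at least $c_1n$ indices $j$, where $c_1=c_0/(3s)$.

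Define
$$\mathcal K=\Big\{f\in\mathcal E_s:\ \|f\|\le1,\ \max_{0\le i<m}f_i^2\ge c_0\Big\}.$$
Call a multiple $j$ of $m$ *good* if $D^{-j}Bu\in\mathcal K$ for some $u$ with $|u|\le\tau$. Rounding the indices above down to multiples of $m$ shows that a fraction at least $c_1$ of the multiples of $m$ in $[0,n)$ are good. The set $\mathcal K$ is weakly compact, omits $0$, and depends on neither $n$ nor $\tau$. Let $t$ be given by Lemma 5(c).

(ii) *Delayed copies.* Fix $\ell$. By Lemma 5(b), there are orthonormal $e_1,\dots,e_r\in\mathcal E_t$, with $r\le\ell$, such that
$$\sum_{a=1}^re_a^\ell(e_a^\ell)^T=\Gamma_t.$$
Given $\eta>0$, take $R$ from Lemma 5(c), large enough for all the $e_a$. Then choose $\tau$ with $r(R+1)R^2\tau^2\le\eta$, and let $n\to\infty$. With independent standard Gaussian vectors $\xi_0,\dots,\xi_R$, put
$$G'=B'(\xi_0,\dots,\xi_R):=\sum_{i=0}^RD^{mi}B\xi_i .$$

Consider one summand, with delay $q=mi$. Revealing $X^q$ splits the observation $(D^qG)^n+U^n$ into two parts with independent noises. The first consists of $G_{-q},\dots,G_{-1}$, each of variance at most one, in standard Gaussian noise. The second is a copy of $G^{n-q}+U^{n-q}$. Therefore
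$$I\big(G\wedge(D^qG)^n+U^n\mid S^n\big)\le q/2+\mu(\Sigma_n)=o(n).$$
By (4), the same quantity for $G'$ is $o(n)$.

Apply Lemma 7 to $T=(G')^n$, with $\mathcal F_j$ generated by $(G'+Z)^j$. Choose the offset so that a fraction at least $c_1-o(1)$ of the windows start at good positions. If $\Pi_j$ is the conditional covariance of $G'_{\langle j\rangle}$ given $\mathcal F_j$, we obtain
$$\sum_j\mu(\Pi_j)\le n\delta_\ell+o(n).\tag{8}$$

(iii) *The covariance at a good position.* Let $j$ be good, with $f=D^{-j}Bu\in\mathcal K$ and $|u|\le\tau$. Choose $\tilde e_a=\sum_ip_{ai}D^{mi}f$ with $\|\tilde e_a-e_a\|<\eta$ and $|p_{ai}|\le R$. Let $L$ be the linear map that sends the $a$th unit vector of $\mathbb R^r$ to $(p_{a0}u,\dots,p_{aR}u)$. Then
$$D^{-j}B'Lv=\sum_av_a\tilde e_a,\qquad|Lv|^2\le\eta|v|^2.$$

Given $\mathcal F_j$, the vector $(\xi_0,\dots,\xi_R)$ has covariance $Q^{-1}$, where
$$x^TQx=|x|^2+\sum_{0\le i<j}(B'x)_i^2 .$$
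The preceding identities give $L^TQL\preceq\omega\,\mathrm{Id}$, with $\omega=\eta+(1+\eta\sqrt r)^2$. Equivalently, $Q^{-1}\succeq LL^T/\omega$. Hence
$$\Pi_j\succeq\frac1\omega\sum_{a=1}^r\tilde e_a^{\,\ell}(\tilde e_a^{\,\ell})^T .$$
As $\eta\to0$, the right side tends to $\Gamma_t$, uniformly in $j$ and $n$. We may therefore fix $\eta$ so that $\mu(\Pi_j)\ge\mu(\Gamma_t)-1$ at every good position. Letting $n\to\infty$ in (8) gives $c_1(\mu(\Gamma_t)-1)\le\ell\delta_\ell$. ∎

**Proof of Proposition 4.** Let $0\le t\le s$ and $G\sim\mathcal N(0,\Gamma_t)$. Then $G+Z^\ell$ has the law of $A_tZ^\ell$. So, jointly with $(X^\ell,S^\ell)$, the vector $G+U^\ell$ has the law of $A_t(\epsilon A_{s-t}X^\ell+Z^\ell)$.

Data processing gives $J_\ell(s-t)\le J_\ell(s)$. Taking differential entropies gives
$$0\le\mu(\Gamma_t)=t\ell+J_\ell(s-t)-J_\ell(s).$$
Thus $J$ is nondecreasing and 1-Lipschitz. By Lemma 9, whenever $s>0$ and $J(s)<H_P$, there is $t\in(0,s]$ with $J(s)=J(s-t)+t$.

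Suppose that $J(s)<H_P$, and let $u$ be the smallest point of $[0,s]$ with $J(s)=J(u)+s-u$. If $u>0$, the last statement, applied at $u$, produces a smaller such point. Hence $u=0$ and $J(s)=J(0)+s$. If instead $J(s)=H_P$, the Lipschitz bound gives $H_P\le J(0)+s$. ∎

The next lemma carries Proposition 4 over to the sampler. It needs only the local statistics of the sequence, which is what makes universal decoding possible.

**Lemma 10.** *Along any sequence of integers $n\to\infty$, let $\tilde X^n\in\mathcal X^n$, side information $\tilde S^n$, and $\tilde Y\in\mathbb R^k$ be rvs with $\mathbb E|\Phi\tilde X^n-\tilde Y|^2=O(k)$. Suppose that, for every $\ell$, the pmf of $(\tilde X,\tilde S)$ on a uniformly chosen window tends to $P^{\ell/m}$. Then*
$$\limsup\frac1nH(\tilde X^n\mid\tilde Y,\tilde S^n)\le(H_P-s)^+ .$$

*Proof*: We use a minimum-phase filter, as in decision feedback equalization. Choose $\gamma\in(0,1)$ with $(1+\gamma)(\frac12+\delta)>1$. There are even probability densities with arbitrarily small support whose Fourier transforms are $O(e^{-2|y|^\gamma})$ [24]. Use one to mollify a function slightly below $w$. This gives an even $\chi$, supported in $[-\frac12,\frac12]$, with $0\le\chi\le w$ and
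$$\hat\chi(y):=\int\chi(u)e^{-2\pi iuy}\,du=O(e^{-2|y|^\gamma}).$$
The number $s'=s\int\chi$ can be made as close to $s$ as we wish.

With $\kappa=k/n$, define
$$\alpha(z)=\sum_{j\ge0}\alpha_jz^j=\exp\Big(b\kappa\Big[\hat\chi(0)+2\sum_{j\ge1}\hat\chi(\kappa j)z^j\Big]\Big).$$
This filter has three properties.

1. For $|u|\le\frac12$, Fourier inversion gives $|\alpha(e^{2\pi iu})|=e^{b\chi(u/\kappa)}$.
2. The exponent tends coefficientwise to $s'\frac{1+z}{1-z}$. So each $\alpha_j$ tends to the corresponding coefficient of $a_{s'}$.
3. The weight $e^{(\kappa j)^\gamma}$ is submultiplicative, and the exponent has weighted $\ell^1$ norm $O(b)$. With $n_0=n/\log n$, condition (1) therefore gives
$$\sum_{j\ge n_0}|\alpha_j|\le\exp\big(O(b)-(k/\log n)^\gamma\big)\to0.$$

Let $x^0\in\mathbb R^n$ be the vector with spectrum in $|\nu|<k/2$ and $\Phi x^0=\tilde Y$. Extend $\tilde X^n$ and $x^0$ periodically, and put $e=\tilde X-x^0$. Property 1 and (2) give
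$$\frac1n\,\mathbb E\sum_{j=0}^{n-1}(\alpha*e)_j^2\le\frac1n\mathbb E|\tilde X^n|^2+\frac1k\mathbb E|\Phi\tilde X^n-\tilde Y|^2=O(1).\tag{9}$$

Fix $\ell$, and consider a window $j\ge n_0$. By properties 2 and 3, uniformly in $j$,
$$(\alpha*e)_{\langle j\rangle}=A_{s'}\tilde X_{\langle j\rangle}-v_j+o(1),$$
where $v_j$ is a function of $(\tilde X^j,\tilde Y)$. Let $(X_*,S_*,v_*)$ be the source symbols, the side information and the vector $v_j$ for a uniformly chosen such window. By (9), for large $n$,
$$\mathbb E|A_{s'}X_*-v_*|^2\le C\ell,$$
with $C$ independent of $\ell$. The chain rule gives
$$H(\tilde X^n\mid\tilde Y,\tilde S^n)\le\frac n\ell H(X_*\mid v_*,S_*)+o(n).$$

Put $U_*=\epsilon A_{s'}X_*+Z^\ell$, with fresh noise. Then
$$H(X_*\mid v_*,S_*)\le H(X_*\mid U_*,S_*)+I(X_*\wedge U_*\mid v_*,S_*).$$
The last term is at most $\epsilon^2C\ell/2$. The pmf of $(X_*,S_*)$ tends to $P^{\ell/m}$, so the first term on the right tends to $\ell H_P-J_\ell(s')$. Let $\ell\to\infty$ and use Proposition 4. The limit superior in the lemma is then at most $(H_P-s')^++\epsilon^2C/2$. Finally let $\epsilon\to0$ and $s'\to s$. ∎

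**Theorem 3, lower bound.** For a DMMS, apply Lemma 10 to $(X^n,S^n,Y)$.

Now let $X$ be a stationary coding of an i.i.d. sequence, and divide time into blocks of length $m$. For each block, resample the underlying sequence outside that block, independently for different blocks. Let $\tilde X$ on the block be the resulting output of the coding. The blocks of $\tilde X$ are i.i.d. with the law of $X^m$.

The coding can be approximated in probability by a function of finitely many coordinates. So the average of $\Pr(X_j\ne\tilde X_j)$ over a block tends to zero as $m\to\infty$. Hence $H(X^n-\tilde X^n)\le n\eta_m+O(m)$, where $\eta_m\to0$. With $\tilde Y=Y+\Phi(\tilde X^n-X^n)$, Lemma 10 gives
$$H(X^n\mid Y)\le H(X^n-\tilde X^n)+H(\tilde X^n\mid\tilde Y)\le n\eta_m+n\big(\tfrac1mH(X^m)-s\big)^++o(n).$$
Divide by $n$, and let $n\to\infty$ and then $m\to\infty$. ∎

**Theorem 1(i).** Consider a sequence $x\in\mathcal X^n$ with side information $\sigma$, and let $q$ be their joint type on $\mathcal X^m\times\mathcal S$. Call $(x,\sigma)$ *regular* if, for every $\ell\le\log\log n$, the empirical pmf of its windows is within $1/\log n$ of $q^{\ell/m}$ in total variation.

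Among all $x$ with $(x,\sigma)$ regular and $|\Phi x-y|^2\le2k$, let $g_n(y,\sigma)$ be one that minimizes $H_q$. If there is none, choose it arbitrarily.

To prove uniformity, let the true pmf be $P_n\to P$, where $P$ has full support and $H_P<s$. Fix $H_0\in(H_P,s)$. Let $\mathcal G$ be the event that $(X^n,S^n)$ is regular, that its type satisfies $H_q\le H_0$, and that $|\Phi X^n-Y|^2\le2k$. There are only $(\log n)^{O(1)}$ window patterns, so Chebyshev's inequality gives $\Pr(\mathcal G)\to1$.

On $\mathcal G$, let $E^n=g_n(Y,S^n)-X^n$, and let $\hat q$ be the joint type of $g_n(Y,S^n)$ and $S^n$. Off $\mathcal G$, put $E^n=0$ and $\hat q=*$. Always $|\Phi E^n|^2\le8k$.

We add a small perturbation, which is used only in the analysis. Fix $x^*\in\mathbb R^m\setminus\mathcal X^m$. Let the $\Xi_{\mathcal Mt}$ be i.i.d. and independent of everything else. Each equals $0$ with probability $1-\eta$, and is otherwise uniform on $x^*-\mathcal X^m$. Choose $\eta>0$ with $H_0+H(\Xi_{\mathcal M1})/m<s$, and put $X'=X+\Xi$. We claim that
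$$H(E^n\mid X'^n,S^n)=o(n).\tag{10}$$

Since $H(\hat q)=O(\log n)$, it suffices to prove this conditionally on $\hat q=q_n$, for the worst value $q_n\ne*$. Passing to a subsequence, assume that $q_n\to q$, so that $H_q\le H_0$. Under this conditioning, apply Lemma 10, on an enlarged finite alphabet, to
$$\tilde X^n=X'^n+E^n=g_n(Y,S^n)+\Xi^n,\qquad\tilde Y=\Phi X'^n .$$
By regularity, the limiting window pmfs are products of the pmf obtained from $q$ by adding an independent $\Xi_{\mathcal M1}$. Its conditional entropy per symbol is less than $s$. The lemma gives $H(\tilde X^n\mid\tilde Y,S^n,\hat q=q_n)=o(n)$, which proves (10).

The triples $(X_{\mathcal Mt},X'_{\mathcal Mt},S_t)$ are i.i.d. Therefore
$$\sum_tI(E_{\mathcal Mt}\wedge X_{\mathcal Mt}\mid X'_{\mathcal Mt},S_t)\le I(E^n\wedge X^n\mid X'^n,S^n)=o(n).$$
Let $(E_*,X_*,S_*,\Xi_*)$ have any subsequential limit of the joint pmf at a uniformly chosen time $t$. Convexity and continuity give
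$$I(E_*\wedge X_*\mid X_*+\Xi_*,S_*)=0.$$

The event $\{X_*+\Xi_*=x^*\}$ has the constant conditional probability $\eta/|\mathcal X|^m$ given $(E_*,X_*,S_*)$. Conditioning on it shows that $E_*$ and $X_*$ are independent given $S_*$.

Now $X_*+E_*\in\mathcal X^m$, and $P$ has full support. So every possible value $e$ of $E_*$ satisfies $\mathcal X^m+e\subseteq\mathcal X^m$. Since $\mathcal X^m$ is finite, $e=0$. The expected fraction of errors therefore tends to zero. ∎

**Theorem 2(i), achievability.** Let $R^*=\sup_PR_P(\Delta)$, and fix $\eta>0$. Mutual information and expected distortion are uniformly continuous in the source pmf and the test channel. So every type sufficiently close to $\mathcal P$ has a test channel with information at most $R^*+\eta/2$ and distortion at most $\Delta+\eta/2$.

By the type covering lemma [25, Lemma 9.1], for large $n$ one codebook of rate at most $R^*+\eta$ covers all sequences of these types within distortion $\Delta+2\eta/3$. The encoder applies this codebook to $g_n(Y)$.

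By Theorem 1(i), the type of $g_n(Y)$ is sufficiently close to $\mathcal P$ with probability tending to one. Replacing $g_n(Y)$ by $X^n$ changes the expected distortion by $o(1)$. Both statements hold uniformly on $\mathcal P$. ∎

### B. Converse proofs

**Theorem 3, upper bound.** The entropy of the source is an obvious upper bound. For the bound $s$, write $\Phi=\Lambda\Phi_0$. Here $\Phi_0$ is the map $\Phi$ with $b=0$, and $\Lambda$ is a symmetric circulant matrix with eigenvalues $e^{bw(\nu/k)}\ge1$.

For the noisy sampler, let $Y'=Y$. For the quantized sampler, let $Y'$ be $Y$ plus an independent vector uniform on $[0,1)^k$. In both cases $I(X^n\wedge Y\mid S^n)\le h(Y')$ and $\mathbb E|Y'-\Phi X^n|^2\le k$. By (2), $\mathbb E|\Lambda^{-1}Y'|^2=O(k)$. The Gaussian maximum entropy bound gives
$$h(Y')\le\log\det\Lambda+O(k)=b\sum_{|\nu|<k/2}w(\nu/k)+O(k)=ns+o(n).\qquad∎$$

**Theorem 1(ii).** Choose $\eta>0$ with $(1-\eta)H_P>s$. Independently for each $t$, let $S'_t=X_{\mathcal Mt}$ with probability $\eta$, and let $S'_t$ be an erasure otherwise. Apply Theorem 3 once with side information $S$, and once with $(S,S')$. Both limits equal $s$, so
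$$I(S'^n\wedge Y\mid S^n)=I(X^n\wedge Y\mid S^n)-I(X^n\wedge Y\mid S^n,S'^n)=o(n).$$
The $S'_t$ are independent given $S^n$. The left side is therefore at least
$$\sum_tI(S'_t\wedge Y\mid S^n)=\eta\sum_tI(X_{\mathcal Mt}\wedge Y\mid S^n).\qquad∎$$

**Theorem 2.** A sampler followed by an encoder is a possibly randomized encoder for the DMMS. Shannon's converse gives $R_s(\Delta)\ge R_P(\Delta)$ for each $P\in\mathcal P$, which completes (i).

For (ii), use Theorem 1(ii) and Pinsker's inequality. Averaged over $t$, the law of $(X_{\mathcal Mt},Y)$ is within $o(1)$ in total variation of the product of its marginals. Every reproduction computed from $Y$ therefore has expected distortion at least $\Delta_{\max}(P)-o(1)$. ∎

## V. Discussion

Within the range (1), the number of samples and their precision matter only through the product $kb$. Sampling can be made very sparse with no first-order increase in the total number of bits, and learning the pmf requires no separate phase. The price is a signal-to-noise ratio exponential in $n/k$. By the capacity bound, every sampler with $k$ outputs must pay this price to recover the source.

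Our results have limits. The decoder performs an exhaustive search, and the guarantee concerns symbol errors rather than block errors. The compactness arguments give no rate of convergence. Recovery at $H_P=s$ is not determined.

Three questions remain open. The first is whether Theorem 3 holds for every stationary ergodic source. Our proof uses the fact that a masked signal stays masked after a delay, which we establish only for independent blocks. The second is whether the threshold persists when $k$ is of order $\sqrt n$ or smaller, where the causal filter of Lemma 10 no longer fits inside the block. The third is whether the threshold can be attained in polynomial time.

## Appendices

### A. Proof of Lemma 5

We use the identity $\sum_i\theta_i\theta_{i+j}=\mathbb 1(j=0)$, which holds because $1/a_s$ is inner.

(a) The first two claims follow from $a_sa_t=a_{s+t}$ and $a_s(0)=e^s$. The matrix $A_s^{-1}$ is a compression of convolution with $\theta$, so it is a contraction. This gives $\Gamma_s\succeq0$. Finally,
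$$\operatorname{tr}\Gamma_s(\mathrm{Id}+\Gamma_s)^{-1}=\ell-\operatorname{tr}(A_sA_s^T)^{-1}=\sum_{j=1}^\ell\sum_{i\ge j}\theta_i^2=o(\ell).$$

(b) Let $\mathsf H^2$ be the Hardy space of the disk, and put $\mathsf K_s=\mathsf H^2\ominus a_s^{-1}\mathsf H^2$. Associate with $f$ the series $\check f=\sum_{i\ge0}f_{-1-i}z^i$.

The equations defining $\mathcal E_s$ with $j<0$ say exactly that $\check f\in\mathsf K_s$. Those with $j\ge0$ determine $f_0,f_1,\dots$ recursively, since $\theta_0\ne0$. So $\mathcal E_s$ is isometric to the space of elements of $\mathsf K_s$ with real coefficients, and $D$ becomes the backward shift. For $t\le s$ we have $\mathsf K_t\subseteq\mathsf K_s$. Applying this inclusion to every shift of $f\in\mathcal E_t$ gives $\mathcal E_t\subseteq\mathcal E_s$.

The equations with $0\le j<\ell$ read
$$(A_s^{-1}\rho f)_j=-\langle\check f,\psi_j\rangle,\qquad\psi_j=\sum_{i\ge0}\theta_{j+1+i}z^i .$$
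The identity above shows that $\psi_j\in\mathsf K_s$, and that the Gram matrix of the $\psi_j$ is $\mathrm{Id}-A_s^{-1}(A_s^{-1})^T$. Hence $\rho\rho^*=\Gamma_s$.

Lastly, $\sum_i\theta_ia_{j-i}=\mathbb 1(j=0)=\sum_i\theta_i\theta_{i-j}$, so $c\in\mathcal E_s$.

(c) We use two classical facts [26], [27].

- The adjoint of the backward shift on $\mathsf K_s$ is unitarily equivalent to $(\mathrm{Id}-\mathsf V)(\mathrm{Id}+\mathsf V)^{-1}$, where $\mathsf V$ is the Volterra integration operator on $L^2[0,s]$. In particular, $\mathrm{Id}-D$ is compact, and $D$ has spectrum $\{1\}$.
- The closed subspaces of $\mathsf K_s$ that are invariant under the backward shift are exactly the $\mathsf K_t$, $0\le t\le s$.

By complexification, the closed $D$-invariant subspaces of $\mathcal E_s$ are the $\mathcal E_t$. Since $D$ has spectrum $\{1\}$, the binomial series for $(D^m)^{1/m}$ about $\mathrm{Id}$ converges in norm to $D$. So the $\mathcal E_t$ are also the only closed $D^m$-invariant subspaces.

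The operator $\mathrm{Id}-D^m$ is compact. It is injective, because a periodic sequence with square-summable past is zero. Hence $\mathcal K'=(\mathrm{Id}-D^m)\mathcal K$ is norm compact and omits $0$.

Since $\Gamma_t\to0$ as $t\to0$, part (b) and shift invariance give $\bigcap_{t>0}\mathcal E_t=\{0\}$. By compactness, $\mathcal K'\cap\mathcal E_t$ is empty for some $t\in(0,s]$. For $f'\in\mathcal K'$, the closed span of $\{D^{mi}f':i\ge0\}$ is then some $\mathcal E_{t'}$ with $t'>t$. In particular, it contains $e$.

Thus the open sets $\{f':\|p(D^m)f'-e\|<\eta\}$, indexed by real polynomials $p$, cover $\mathcal K'$. A finite subcover gives the bound $R$ on degrees and coefficients. ∎

### B. Proof of Lemma 6

Write $p(z)=\sum_{j<N}(x_j-x_j')z^j=z^{j_0}q(z)$, with $q(0)\ne0$, and put $r=N^{-1/2}$. The coefficients of $q$ are bounded, and $|q(0)|$ is bounded below. Constants denoted by $C$ or $C_1$ depend only on $\mathcal X$ and $s$.

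*A point near 1.* On the disk with diameter $[-\frac12,1]$ we have $1-|z|\ge|1-z|^2/6$. Hence $|(1-z)^2q(z)|\le C$ there. Seen from $0$, the boundary arc within distance $r$ of $1$ has harmonic measure at least $r/C$. By subharmonicity of $\log|(1-z)^2q(z)|$, some point $z_1$ of this arc has $|q(z_1)|\ge e^{-C\sqrt N}$. Also $|z_1|^{j_0}\ge e^{-2\sqrt N}$. After enlarging $C$, we get $|p(z_1)|\ge e^{-C\sqrt N}$.

*A point much nearer to 1.* Let $T\ge1$ and $\tau=r/T$. Consider the circles about $1-2\tau$ with radii $\tau$, $3r$ and $6r$. The closed disk bounded by the middle circle contains $z_1$. On the outer circle, $|p|\le CN(1+6r)^N\le e^{7\sqrt N}$. Hadamard's three circles theorem gives a point $z_2$ on the inner circle with
$$\log|p(z_2)|\ge-C\sqrt N\log(6T).$$
Moreover, $|z_2|\le1-\tau$ and $|1-z_2|\le3\tau$. Hence
$$\log|a_s(z_2)|=s\,\frac{1-|z_2|^2}{|1-z_2|^2}\ge\frac{sT\sqrt N}9 .$$

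*Locating a large coefficient.* Let $u_j$ be the Taylor coefficients of $a_sp$. The coefficients of $a_s$ are nonnegative, so evaluating $a_s$ at $e^{-1/\sqrt{j+1}}$ gives $|u_j|\le e^{C_1\sqrt{j+1}}$. Fix $T$ so large that
$$|a_s(z_2)p(z_2)|\ge e^{(C_1+2)\sqrt N}.$$

In the series $\sum_ju_jz_2^j$, the terms with $j<N$ contribute at most $Ne^{C_1\sqrt N}$. Choose $K$, depending only on $C_1$ and $T$, so that $C_1\sqrt{j+1}\le\tau j/2$ for all $j\ge(K+1)N$. Those terms contribute at most $\sum_je^{-\tau j/2}=O(T\sqrt N)$.

For large $N$, the moduli of the remaining $KN$ terms must therefore sum to at least $\frac12e^{(C_1+2)\sqrt N}$. One of them has $|u_j|\ge e^{\sqrt N}$. ∎

## References

[1] V. P. Boda and P. Narayan, "Sampling rate distortion," *IEEE Trans. Inform. Theory*, vol. 63, no. 1, pp. 563–574, 2017.

[2] V. P. Boda and P. Narayan, "Universal sampling rate distortion," arXiv:1706.07409, 2017.

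[3] V. P. Boda, "Reconstructing Gaussian sources by spatial sampling," arXiv:1803.05605, 2018.

[4] A. Kipnis, A. J. Goldsmith, Y. C. Eldar and T. Weissman, "Distortion rate function of sub-Nyquist sampled Gaussian sources," *IEEE Trans. Inform. Theory*, vol. 62, no. 1, pp. 401–429, 2016.

[5] P. Ishwar, A. Kumar and K. Ramchandran, "Distributed sampling for dense sensor networks: a 'bit-conservation principle'," *Proc. IPSN*, 2003.

[6] C. S. Güntürk, "One-bit sigma-delta quantization with exponential accuracy," *Comm. Pure Appl. Math.*, vol. 56, 2003.

[7] Y. Wu and S. Verdú, "Rényi information dimension: fundamental limits of almost lossless analog compression," *IEEE Trans. Inform. Theory*, vol. 56, no. 8, pp. 3721–3748, 2010.

[8] G. Reeves and H. D. Pfister, "The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact," *IEEE Trans. Inform. Theory*, vol. 65, 2019.

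[9] G. Reeves, J. Xu and I. Zadik, "The all-or-nothing phenomenon in sparse linear regression," *Proc. COLT*, 2019.

[10] S. Jalali and H. V. Poor, "Universal compressed sensing," arXiv:1406.7807, 2014.

[11] Y. Wu and S. Verdú, "Optimal phase transitions in compressed sensing," *IEEE Trans. Inform. Theory*, vol. 58, 2012.

[12] S. Haghighatshoar, E. Abbe and E. Telatar, "Adaptive sensing using deterministic partial Hadamard matrices," arXiv:1202.6555, 2012.

[13] D. L. Donoho, "Superresolution via sparsity constraints," *SIAM J. Math. Anal.*, vol. 23, 1992.

[14] P. Sarangi, R. Hattori, T. Komiyama and P. Pal, "Super-resolution with binary priors: theory and algorithms," arXiv:2301.01724, 2023.

[15] S. Shamai, L. H. Ozarow and A. D. Wyner, "Information rates for a discrete-time Gaussian channel with intersymbol interference and stationary inputs," *IEEE Trans. Inform. Theory*, vol. 37, no. 6, pp. 1527–1539, 1991.

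[16] Y. G. Yoo and J. H. Cho, "Asymptotic optimality of binary faster-than-Nyquist signaling," *IEEE Commun. Lett.*, vol. 14, 2010.

[17] M. Hochman, "On self-similar sets with overlaps and inverse theorems for entropy," *Ann. of Math.*, vol. 180, pp. 773–822, 2014.

[18] V. A. Kaimanovich and A. M. Vershik, "Random walks on discrete groups: boundary and entropy," *Ann. Probab.*, vol. 11, pp. 457–490, 1983.

[19] E. Breuillard and P. P. Varjú, "Entropy of Bernoulli convolutions and uniform exponential growth of linear groups," *J. Anal. Math.*, vol. 140, 2020.

[20] S. Kittle and C. Kogler, "The exact overlaps conjecture for self-similar measures on the real line," arXiv:2610.10511, 2026.

[21] P. Borwein, T. Erdélyi and G. Kós, "Littlewood-type problems on [0,1]," *Proc. London Math. Soc.*, vol. 79, pp. 22–46, 1999.

[22] I. Csiszár, "Linear codes for sources and source networks: error exponents, universal coding," *IEEE Trans. Inform. Theory*, vol. 28, 1982.

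[23] P. C. Shields, *The Ergodic Theory of Discrete Sample Paths*, American Mathematical Society, 1996.

[24] A. E. Ingham, "A note on Fourier transforms," *J. London Math. Soc.*, vol. 9, pp. 29–32, 1934.

[25] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed., Cambridge University Press, 2011.

[26] D. Sarason, "A remark on the Volterra operator," *J. Math. Anal. Appl.*, vol. 12, pp. 244–246, 1965.

[27] S. R. Garcia, J. Mashreghi and W. T. Ross, *Introduction to Model Spaces and their Operators*, Cambridge University Press, 2016.
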